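\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Lifting Property for Wavelet Multipliers]{The Lifting Property for
Wavelet Multipliers and a Characterization of the Cauchy Wavelets}
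\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C40, 42C15, 47B35, 30H20}
\keywords{Wavelet frame, frame multiplier, lifting theorem, spectral
invariance, almost diagonal operator, Cauchy wavelet, Bergman kernel}

\begin{document}

\begin{abstract}
Lifting theorems for frame multipliers rest on inverse-closed matrix algebras.
The algebra that governs wavelets is not inverse-closed, so these theorems do
not reach Lebesgue, Hardy, or Besov spaces. We prove that lifting nevertheless
holds for the Cauchy wavelets. A positive multiplier that is invertible at the
Hilbert space level has an almost diagonal inverse, with no oversampling and
no smoothness of the symbol. In particular, the canonical dual of every frame
of Cauchy wavelets is localized. Conversely, among analytic wavelets whose
Fourier transform behaves like a power at the origin, lifting on all $H^p$
characterizes the Cauchy wavelets. For every real Schwartz wavelet, lifting
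fails on $L^p$ for every $p\neq2$.

The main techniques are sectorial holomorphic multipliers and normal families.
\end{abstract}

\maketitle

\section{Introduction}

Fractional differentiation maps a Besov space isomorphically onto a Besov
space of lower smoothness. This is the classical lifting theorem, and a smooth
orthonormal wavelet basis makes it transparent. Besov norms are weighted norms
of wavelet coefficients. Hence, if the coefficients at scale $2^{-j}$ are
multiplied by arbitrary positive numbers comparable to $2^{js}$, one obtains an
isomorphism that lowers the smoothness by $s$.

For a redundant frame $\{\psi_z:z\in\Lambda\}$ the corresponding operator is
the frame multiplier
\begin{equation}\label{eq:intro}
M_\mu f=\sum_{z\in\Lambda}\mu(z)\,\ip{f}{\psi_z}\,\psi_z ,\qquad \mu>0 .
\end{equation}
Positivity yields invertibility between the natural Hilbert spaces, but says
nothing about other spaces. Balazs and Gr\"ochenig \cite{BG} proved that
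$M_\mu$ is an isomorphism between all associated coorbit spaces when the frame
is localized with respect to an inverse-closed matrix algebra. They deduced
lifting theorems for modulation spaces and Fock spaces.

Their theorem does not cover the example with which we began. The Gram matrix
of a wavelet frame is almost diagonal in the sense of Frazier and Jawerth
\cite{FJ}, and the examples of Tchamitchian and Lemari\'e \cite{Tc,MC} show
that this algebra is not inverse-closed. The question is therefore whether
positive wavelet multipliers lift at all.

We show that the answer depends on the wavelet in a rigid way. The
distinguished role belongs to the \emph{Cauchy wavelets}
\[
\widehat\psi(\xi)=c\,\xi^\alpha e^{-\xi}\,\mathbf 1_{(0,\infty)}(\xi),
\qquad\alpha>0 .
\]
Here are informal versions of the two main theorems.

\begin{result}
Let $\psi$ be a Cauchy wavelet and let $\mu$ be an admissible weight. If
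$M_\mu$ is an isomorphism at the Hilbert space level, then its inverse is
almost diagonal, and $M_\mu$ lifts for all $p$ simultaneously. In particular,
the frame operator of every frame of Cauchy wavelets for $H^2$ is invertible
on $H^p$ for $1\le p<\infty$.
\end{result}

\begin{result}
For an analytic wavelet with $\widehat\psi(\xi)\sim c\,\xi^\alpha$ at the
origin, lifting holds on all $H^p$ only if $\psi$ is a Cauchy wavelet, up to
translation and dilation. For every real Schwartz wavelet and every $p\ne2$
there are a regular wavelet frame and a symbol $\mu\asymp1$ such that $M_\mu$
is not invertible on $L^p(\R)$.
\end{result}

The precise statements are Theorems~\ref{th:lift} and~\ref{th:converse}. The
cases of the converse that remain undecided are listed in
Remark~\ref{rem:open}.

To prove Result~1 we conjugate with an exponential weight, as in the method of
Combes and Thomas \cite{CT}. With a real weight this gives only a small rate
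of decay in the hyperbolic distance, whereas almost diagonality requires a
rate above $1/2$. We use instead a power of a holomorphic function with
positive real part, in the spirit of Helson and Szeg\H o \cite{HS}. Positivity
of the symbol then gives the rate $1/2$, and Harnack's inequality carries us
beyond it.

For Result~2 we show that lifting forces certain Laurent series to omit the
negative axis. By Montel's theorem this constraint survives singular limits of
the symbol, and the limits can be computed.

\medskip
\textbf{Background.}
Lifting theorems for Toeplitz operators on modulation spaces were proved in
\cite{GT,ACT}. The localization of canonical dual frames over inverse-closed
algebras is the subject of \cite{FoG}. For redundant wavelet frames, the
results known to us on invertibility beyond $L^2$, or on dual molecules, are
perturbative. They assume a sufficiently dense sampling set
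\cite{FG,GHH,RVV} or an approximate dual \cite{BL}. The Cauchy wavelets have
been characterized before by the analyticity of their transform
\cite{AB,HKPA}. Result~2 assumes no analyticity of the transform and derives
it from a mapping property.

\medskip
\textbf{Toeplitz operators.}
The Cauchy wavelet transform maps $H^2$ onto a weighted Bergman space, and it
turns \eqref{eq:intro} into a Toeplitz operator whose symbol is a measure. The
invertibility of positive Toeplitz operators on Hilbert space has been studied
in \cite{Lu,Se1,Se2,GM}. In this language, Result~1 is an off-diagonal
estimate for Bergman kernels with rough weights. It resembles the theorem of
De Giorgi and Nash: measurable positive coefficients give a small H\"older
gain, which depends on their contrast.

\medskip
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation for wavelets, coorbit spaces, and
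multipliers. Section~\ref{sec:loc} proves the kernel estimate that replaces
inverse-closedness. Section~\ref{sec:lift} contains the lifting theorem and
its converse. Section~\ref{sec:appl} gives applications to Besov spaces and
Bergman spaces.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $A\asymp B$ if $A/B$ lies between two positive constants. The Fourier
transform is unitary, with
$f(x)=(2\pi)^{-1/2}\int\widehat f(\xi)e^{ix\xi}\,d\xi$. The space $H^p$
consists of the functions in $L^p(\R)$ with spectrum in $[0,\infty)$. We
identify them with their holomorphic extensions to the upper half-plane $\C_+$.

\subsection{Function spaces on the half-plane}

Points of $\C_+$ are written $z=x+iy$. Let $d\sigma=y^{-2}dx\,dy$, and let $d$
be the hyperbolic distance of curvature $-1$, so that
\[
e^{-d(z,w)}\asymp\frac{\Im z\,\Im w}{|z-\bar w|^2}.
\]
A positive Borel measure $\rho$ is \emph{translation bounded} if the measures
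of the hyperbolic unit balls are bounded. Averaging over these balls gives
\begin{equation}\label{eq:tb}
\int H\,d\rho\le C\int H\,d\sigma
\end{equation}
whenever $H\ge0$ and $H(z)\asymp H(w)$ for $d(z,w)\le1$.

A kernel is \emph{almost diagonal} if it is $O(e^{-\gamma d(z,w)})$ for some
$\gamma>1/2$. Put
\[
\cE_\gamma F(z)=\int_{\C_+}e^{-\gamma d(z,w)}\,|F(w)|\,d\sigma(w).
\]
By the triangle inequality, $\cE_\gamma F$ changes by a factor of at most
$e^\gamma$ over distance $1$. Thus \eqref{eq:tb} applies to it and to its
powers.

\begin{definition}
A Banach lattice $Y$ of measurable functions on $\C_+$ has \emph{order zero}
if $\cE_\gamma$ is bounded on $Y$ for every $\gamma>1/2$.
\end{definition}

\begin{example}\label{ex:Y}
(i) For $\gamma>1/2$ we have $\cE_\gamma(y^{1/2})=c_\gamma y^{1/2}$. By
Schur's test, the space $Y^p$ with norm
$\big(\int|y^{-1/2}F|^p\,y^{-1}dx\,dy\big)^{1/p}$ has order zero for
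$1\le p\le\infty$. Note that $Y^2=L^2(\sigma)$.

(ii) For a dyadic interval $I$ let $Q_I=I\times[|I|/2,|I|)$. Let $\|F\|_Y$ be
the norm of the sequence $(\|F\|_{L^2(Q_I,\sigma)})_I$ in $\dot f^0_{p,q}$ or
in $\dot b^0_{p,q}$, where $1\le p<\infty$ and $1\le q\le\infty$. If
$z\in Q_I$, $w\in Q_J$ and $|I|\le|J|$, then
\[
e^{-\gamma d(z,w)}\asymp\Big(\frac{|I|}{|J|}\Big)^{\gamma}
\Big(1+\frac{\operatorname{dist}(I,J)}{|J|}\Big)^{-2\gamma}.
\]
For $\gamma>1/2$ this is the almost diagonal bound of Frazier and Jawerth.
Hence $Y$ has order zero, see \cite[Thm.~3.3]{FJ} and \cite{FJW}.
\end{example}

\subsection{Wavelets and coorbit spaces}

A \emph{wavelet of order $\alpha>0$} is a nonzero function $\psi\in L^2(\R)$
such that $\widehat\psi$ is smooth off the origin and
\begin{equation}\label{eq:W}
|\widehat\psi^{(j)}(\xi)|\le C_{j,n}\,|\xi|^{\alpha-j}(1+|\xi|)^{-n}
\qquad(\xi\ne0,\ j,n\ge0).
\end{equation}
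Every nonzero Schwartz function with mean zero has order $1$. We consider two
classes.
\begin{itemize}
\item The wavelet is \emph{analytic} if $\psi\in H^2$. Then we put $\cH=H^2$
and $X^p=H^p$ for $1\le p<\infty$.
\item The wavelet is \emph{real} if it is real-valued. Then we put
$\cH=L^2(\R)$ and $X^p=L^p(\R)$ for $1<p<\infty$.
\end{itemize}
Let $\psi_z(t)=y^{-1/2}\psi((t-x)/y)$. The wavelet transform is
\[
Wf(z)=\ip{f}{\psi_z}
=y^{1/2}\int\widehat f(\xi)\,\overline{\widehat\psi(y\xi)}\,e^{ix\xi}\,d\xi .
\]
We normalize $\psi$ so that $W:\cH\to L^2(\sigma)$ is an isometry. The
projection onto its range is $PF(z)=\int k(z,w)F(w)\,d\sigma(w)$, where
$k(z,w)=\ip{\psi_w}{\psi_z}$.

A dyadic decomposition and integration by parts in \eqref{eq:W} give
$\psi(t)=O(|t|^{-1-\alpha})$ and
$|k(z,i)|\le Cy^{\alpha+1/2}(1+|x|)^{-1-2\alpha}$ for $y\le1$. By invariance
and symmetry,
\begin{equation}\label{eq:k}
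|k(z,w)|\le Ce^{-(\alpha+1/2)\,d(z,w)} .
\end{equation}
The hyperbolic gradient of $k$ in either variable obeys the same bound,
because $y\partial_x$ and $y\partial_y$ replace $\psi$ by functions that again
satisfy \eqref{eq:W}.

\begin{definition}
A Borel function $\mu>0$ on $\C_+$ is an \emph{admissible weight} if
\[
\sqrt{\mu(z)/\mu(w)}\le Ce^{\beta d(z,w)}\qquad
\text{for some }0\le\beta<\alpha .
\]
For $m=\mu^{\pm1/2}$ and $Y$ of order zero, the \emph{coorbit space} $\cH^Y_m$
consists of all $F$ with $mF\in Y$ and $PF=F$. Its norm is $\|mF\|_Y$.
\end{definition}

Admissibility involves no smoothness. For instance, every Borel function
$\mu\asymp y^{-2s}$ with $|s|<\alpha$ is admissible.

Let $Y$ be as in Example~\ref{ex:Y}(ii), and let $|s|<\alpha$. By the standard
molecular characterization \cite{FJ,FJW}, $W$ identifies $\dot F^s_{p,q}$ or
$\dot B^s_{p,q}$ with $\cH^Y_{y^{-s}}$. For analytic wavelets these symbols
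denote the subspaces with spectrum in $[0,\infty)$. In particular,
$\|f\|_{X^p}\asymp\|Wf\|_Y$ for a space $Y$ of order zero.

\subsection{Multipliers}

For a measure $\nu$ let $T_\nu f=\int\ip f{\psi_z}\psi_z\,d\nu(z)$. We use the
same symbol for its action on wavelet transforms,
\[
T_\nu F(z)=\int k(z,w)F(w)\,d\nu(w).
\]
Given a translation bounded measure $\rho$ and an admissible weight $\mu$, put
$M_\mu=T_{\mu\rho}$. For the counting measure of a set $\Lambda$ this is
\eqref{eq:intro}, and for $\rho=\sigma$ it is a Toeplitz operator. The
\emph{regular} wavelet systems correspond to the lattices
\[
\Lambda(a,b)=\{a^j(bl+i):j,l\in\Z\},\qquad a>1,\ b>0 .
\]

Let $\gamma=\alpha-\beta+1/2$, so that $\gamma>1/2$. By \eqref{eq:k} and
\eqref{eq:tb}, every $F\in\cH^Y_{\sqrt\mu}$ satisfies
\begin{equation}\label{eq:bdd}
\sqrt\mu\,|F|\le C\,\cE_\gamma(\sqrt\mu F),\qquad
\mu^{-1/2}|M_\mu F|\le C\,\cE_\gamma\cE_\gamma(\sqrt\mu F).
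\end{equation}
Fubini's theorem gives $PM_\mu F=M_\mu F$. Hence $M_\mu$ is bounded from
$\cH^Y_{\sqrt\mu}$ to $\cH^Y_{1/\sqrt\mu}$.

\section{Localization without an Inverse-Closed Algebra}\label{sec:loc}

In this section $\psi$ is the Cauchy wavelet of order $\alpha$. Then
\[
k(z,w)=c_\alpha\Big(\frac{\sqrt{\Im z\,\Im w}}{-i(z-\bar w)}\Big)^{2\alpha+1}.
\]
Suppose that the integral defining $PF$ converges absolutely. Then $PF=F$ if
and only if $y^{-\alpha-1/2}F$ is holomorphic. Necessity is clear from the
formula for $k$. For sufficiency, observe that $k(z,w)F(w)$ is then a
holomorphic function of $w$ times a function of $d(z,w)$, and use the mean
value property. Consequently, the space
\[
\cF=\cH^{L^2(\sigma)}_{\sqrt\mu}
\]
is closed under multiplication by bounded holomorphic functions. This is the
only special property of the Cauchy wavelet that we use.

Let $\nu=\mu\rho$, and let $\ip\cdot\cdot_\nu$ and $\|\cdot\|_\nu$ refer to
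$L^2(\nu)$. We assume the lower frame inequality
\begin{equation}\label{eq:S}
\int|F|^2\mu\,d\sigma\le A\,\|F\|_\nu^2\qquad(F\in\cF).
\end{equation}
The reverse inequality follows from \eqref{eq:bdd} and \eqref{eq:tb}. Thus
$(\cF,\|\cdot\|_\nu)$ is a Hilbert space. Let $K(z,w)=K_w(z)$ be its
reproducing kernel. Since $e^{-\gamma d(z,\cdot)}\in L^2(\sigma)$, the first
estimate in \eqref{eq:bdd} gives
\begin{equation}\label{eq:diag}
K(z,z)\le C/\mu(z).
\end{equation}

\subsection{Symbols with values in a half-plane}

If $|\theta|$ stays away from $\pi/2$, the form $\ip{e^{-i\theta}F}{G}_\nu$ is
coercive. The next lemma gives a uniform lower bound even when coercivity is
lost.

\begin{lemma}\label{lem:key}
There is $c>0$ such that, for every harmonic function
$\theta:\C_+\to(-\pi/2,\pi/2)$ and every $F\in\cF$,
\[
\sup\big\{|\ip{e^{-i\theta}F}{G}_\nu|:G\in\cF,\ \|G\|_\nu\le1\big\}
\ge c\,\|F\|_\nu .
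\]
\end{lemma}

\begin{proof}
Let $\|F\|_\nu=1$, and denote the supremum by $\delta$. Fix
$0<\vartheta<\min\{1/2,\alpha-\beta\}$. Testing with $F$ itself gives
\[
\int\cos\theta\,|F|^2\,d\nu=\Re\ip{e^{-i\theta}F}{F}_\nu\le\delta .
\]
By Jensen's inequality,
\begin{equation}\label{eq:conc}
\|(\cos\theta)^\vartheta F\|_\nu\le\delta^\vartheta .
\end{equation}
So for small $\delta$ the function $F$ lives where $|\theta|$ is close to
$\pi/2$. We show that $\theta$ varies slowly there.

Fix $z$, and let $H$ be that one of the positive harmonic functions
$\pi/2\pm\theta$ for which
$H(z)=\pi/2-|\theta(z)|\le\frac\pi2\cos\theta(z)$. Harnack's inequality gives
\[
|\theta(w)-\theta(z)|=|H(w)-H(z)|\le e^{d(z,w)}H(z).
\]
Therefore
\begin{align*}
|e^{-i\theta(w)}-e^{-i\theta(z)}|
&\le2\min\{1,\,e^{d(z,w)}\cos\theta(z)\}\\
&\le2\,e^{\vartheta d(z,w)}(\cos\theta(z))^\vartheta .
\end{align*}

Now test with $G=P(e^{-i\theta}F)$. By \eqref{eq:k}, \eqref{eq:tb} and
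\eqref{eq:S}, we have $G\in\cF$ and $\|G\|_\nu\le C$. Since $F=PF$,
\[
G(z)-e^{-i\theta(z)}F(z)
=\int k(z,w)\big(e^{-i\theta(w)}-e^{-i\theta(z)}\big)F(w)\,d\sigma(w),
\]
and hence
\[
\sqrt\mu\,|G-e^{-i\theta}F|
\le C(\cos\theta)^\vartheta\,\cE_{\gamma-\vartheta}(\sqrt\mu F).
\]
As $\gamma-\vartheta>1/2$, the last factor has norm at most $C$ in
$L^2(\rho)$, by \eqref{eq:tb} and \eqref{eq:S}. The Cauchy--Schwarz inequality
and \eqref{eq:conc} now give
\[
1=\ip{e^{-i\theta}F}{G}_\nu+\ip{e^{-i\theta}F}{e^{-i\theta}F-G}_\nu
\le C\delta+C\delta^\vartheta .
\]
The constant is independent of $\theta$ and $F$, so $\delta$ is bounded below.
\end{proof}

\subsection{Decay of the reproducing kernel}

\begin{theorem}\label{th:kernel}
Assume \eqref{eq:S}. Then there are $\eps>0$ and $C$ such that
\[
\sqrt{\mu(z)\mu(w)}\,|K(z,w)|\le C\,e^{-(1/2+\eps)\,d(z,w)}
\qquad(z,w\in\C_+).
\]
They depend only on $\alpha$, on $A$, and on the constants in the conditions
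on $\mu$ and $\rho$.
\end{theorem}

\begin{proof}
Let $\eps=c/(2\pi)$, with $c$ from Lemma~\ref{lem:key}. Fix $z$ and $w$.
Choose a conformal map $u_0$ of $\C_+$ onto the right half-plane with
$u_0(w)=1$ and $u_0(z)=e^{d(z,w)}$. For $0<\eta<1$ put
\[
u=\frac{u_0+\eta}{1+\eta u_0},\qquad h=u^{1/2+\eps},\qquad\theta=\arg u .
\]
Then $\Re u>0$, the function $h$ is bounded and holomorphic, and $h(w)=1$.
Thus $F=hK_w$ belongs to $\cF$.

We have $\bar h=e^{-i(1+2\eps)\theta}h$. For $G\in\cF$ it follows that
\[
\ip{e^{-i(1+2\eps)\theta}F}{G}_\nu=\ip{K_w}{hG}_\nu=\overline{G(w)} .
\]
Moreover, $|e^{-i(1+2\eps)\theta}-e^{-i\theta}|\le\pi\eps=c/2$. So
Lemma~\ref{lem:key} gives $\frac c2\|F\|_\nu\le K(w,w)^{1/2}$. Evaluating $F$
at $z$, we obtain
\[
|h(z)|\,|K(z,w)|\le\frac2c\,K(z,z)^{1/2}K(w,w)^{1/2}.
\]
Let $\eta\to0$ and use \eqref{eq:diag}.
\end{proof}

The estimate with $\eps=0$ is classical. It expresses the positive
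definiteness of the quotient of $K$ by the Szeg\H o kernel, see \cite{AM}. It
does not suffice here, because $\cE_{1/2}$ is unbounded even on $L^2(\sigma)$.

\section{Lifting Properties for Wavelet Multipliers}\label{se:dummy}\label{sec:lift}

We can now state the main results precisely.

\begin{theorem}[Lifting theorem for Cauchy wavelets]\label{th:lift}
Let $\psi$ be a Cauchy wavelet, let $\rho$ be translation bounded, and let
$\mu$ be admissible. The following are equivalent.
\begin{enumerate}
\item[(i)] The lower frame inequality \eqref{eq:S} holds.
\item[(ii)] $M_\mu:\cH^Y_{\sqrt\mu}\to\cH^Y_{1/\sqrt\mu}$ is an isomorphism
for $Y=L^2(\sigma)$.
\item[(iii)] $M_\mu:\cH^Y_{\sqrt\mu}\to\cH^Y_{1/\sqrt\mu}$ is an isomorphism
for every $Y$ of order zero.
\end{enumerate}
In this case $M_\mu^{-1}F(z)=\int K(z,w)F(w)\,d\sigma(w)$, and the kernel
$\sqrt{\mu(z)\mu(w)}\,K(z,w)$ is almost diagonal.
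\end{theorem}

Condition (i) is automatic for $\rho=\sigma$. It is also automatic when
$\mu\asymp1$ and $\rho$ is the counting measure of a frame.

For the converse we need only the simplest frames and symbols.

\begin{definition}
A wavelet $\psi$ has the \emph{lifting property on $X^p$} if the following
holds. Whenever $\{\psi_z:z\in\Lambda(a,b)\}$ is a frame for $\cH$ and
$\mu\asymp1$, the multiplier \eqref{eq:intro} is invertible on $X^p$.
\end{definition}

An analytic wavelet has \emph{exact order} $\alpha$ if it has order $\alpha$
and $\xi^{-\alpha}\widehat\psi(\xi)$ has a nonzero limit as $\xi\downarrow0$.
Examples are the Morse wavelets $\xi^\alpha e^{-\xi^r}$, $r>0$, and the
positive frequency part of any Schwartz wavelet with only finitely many
vanishing moments.

\begin{theorem}[Converse]\label{th:converse}
\leavevmode
\begin{enumerate}
\item[(a)] A real wavelet of order $\alpha>1/2$ does not have the lifting
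property on $L^p(\R)$ for any $p\in(1,\infty)$, $p\ne2$.
\item[(b)] For an analytic wavelet of exact order $\alpha$ the following are
equivalent.
\begin{enumerate}
\item[(1)] $\widehat\psi(\xi)=c\,\xi^\alpha e^{-\kappa\xi}$ for $\xi>0$, with
$\Re\kappa>0$.
\item[(2)] $\psi$ has the lifting property on $H^1$.
\item[(3)] $\psi$ has the lifting property on $H^p$ for all $1<p<\infty$.
\end{enumerate}
If \textup{(1)} fails, there is $\delta_0<1/2$ such that the lifting property
fails whenever $|1/p-1/2|>\delta_0$.
\end{enumerate}
\end{theorem}

Part (a) covers the Mexican hat, the Meyer wavelets, and all real wavelets in
$C_c^\infty$. The proofs occupy the rest of this section.

\subsection{Proof of the lifting theorem}

\begin{proof}[Proof of Theorem~\ref{th:lift}]
Clearly (iii) implies (ii). For $F\in\cF$ and
$\sqrt\mu\,G\in L^2(\sigma)$ we have
\[
\Big|\int M_\mu F\,\overline G\,d\sigma\Big|=|\ip{F}{PG}_\nu|
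\le C\|F\|_\nu\,\|\sqrt\mu\,G\|_{L^2(\sigma)} .
\]
Thus $\|\mu^{-1/2}M_\mu F\|_{L^2(\sigma)}\le C\|F\|_\nu$, and (ii) implies (i).

Assume (i), and put $RF(z)=\int K(z,w)F(w)\,d\sigma(w)$.
Theorem~\ref{th:kernel} gives
\[
\sqrt\mu\,|RF|\le C\,\cE_{1/2+\eps}(\mu^{-1/2}F).
\]
Together with \eqref{eq:bdd} and \eqref{eq:tb}, this justifies all changes in
the order of integration below. Since $PK_w=K_w$, the operator $R$ maps
$\cH^Y_{1/\sqrt\mu}$ boundedly into $\cH^Y_{\sqrt\mu}$.

The functions $k(\cdot,w)$ belong to $\cF$. The two reproducing properties and
the Hermitian symmetry of $k$ and $K$ therefore give
\begin{gather*}
\int K(z,w')k(w',w)\,d\sigma(w')=K(z,w),\\
\int K(z,w')k(w',w)\,d\nu(w')=\int k(z,w')K(w',w)\,d\nu(w')=k(z,w).
\end{gather*}
The last identity says that $M_\mu RF=PF=F$. The first one gives
$RM_\mu F(z)=\int K(z,w')F(w')\,d\nu(w')$. Inserting $F=PF$ and using the
remaining identity, we find $RM_\mu F=F$.
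\end{proof}

\subsection{A necessary condition}

Let $\psi$ be a real or analytic wavelet. Fix $\lambda>1$, and let
$Uf(t)=\lambda^{-1/2}f(t/\lambda)$, so that $U\psi_z=\psi_{\lambda z}$.

For $\delta>0$ let $\cC_\delta$ be the set of sequences $g=(g_j)_{j\in\Z}$
with $g_{-j}=\overline{g_j}$ such that the Laurent series
\[
\widehat g(\omega)=\sum_{j\in\Z}g_j\,\omega^j
\]
converges in the annulus $\lambda^{-\delta}<|\omega|<\lambda^\delta$ and takes
no negative real value there. This set is stable under multiplication by
positive constants.

\begin{lemma}\label{lem:closed}
If $g^{(n)}\in\cC_\delta$ and $g^{(n)}\to g$ termwise, then $g\in\cC_\delta$,
and the Laurent series converge locally uniformly to $\widehat g$.
\end{lemma}

\begin{proof}
The series omit a half-line, so they form a normal family by Montel's theorem.
On the unit circle they are real, hence nonnegative, and their means
$g_0^{(n)}$ are bounded. So no subsequence tends to $\infty$. Every limit
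function has Laurent coefficients $g_j$, and therefore the whole sequence
converges. The limit is nonnegative on the circle. By Hurwitz's theorem it
omits $(-\infty,0)$.
\end{proof}

\begin{proposition}\label{prop:nec}
Assume that $\psi$ has the lifting property on $X^p$, and that
$\delta=|1/p-1/2|>0$. Let $\nu$ be translation bounded and invariant under
$z\mapsto\lambda z$, with $\nu\ge c\sigma$ for some $c>0$. Let
$\varphi=\psi_{t+i}$ with $t$ rational. Then
\[
\big(\ip{T_\nu^{-1}U^j\varphi}{\varphi}\big)_{j\in\Z}\in\cC_\delta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: discretization.}
Let $a=\lambda^{1/n}$ and $\Lambda_n=\Lambda(a,1/n)$, where $nt\in\Z$. To the
point $z=a^j(l/n+i)$ attach the cell
\[
Q_z=\big[a^jl/n,\,a^j(l+1)/n\big)\times[a^j,a^{j+1}).
\]
The cells partition $\C_+$. They have equal $\sigma$-measure and hyperbolic
diameter $O(1/n)$. Let $M^{(n)}_\nu$ be the multiplier on $\Lambda_n$ with
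symbol $\nu(Q_z)$. For fixed $n$ this symbol is $\asymp1$, and $M^{(n)}_\nu$
commutes with $U$.

Let $F=Wf=PF$. By \eqref{eq:k} and the gradient bound, the oscillation of
$w\mapsto k(z,w)F(w)$ on the cell containing $w$ is at most
\[
\frac Cn\,e^{-(\alpha+1/2)d(z,w)}\,\cE_{\alpha+1/2}F(w).
\]
With \eqref{eq:tb} this gives
\[
|W(M_\nu^{(n)}-T_\nu)f|\le\frac Cn\,\cE_{\alpha+1/2}\cE_{\alpha+1/2}F .
\]
Hence $M_\nu^{(n)}\to T_\nu$ in operator norm, both on $\cH$ and on $X^p$. In
particular, $M_\sigma^{(n)}\to I$. We fix $n$ so large that
$\|M_\sigma^{(n)}-I\|<1$ on both spaces. Then $\Lambda_n$ generates a frame.

\emph{Step 2: decay.}
Let $M$ be any multiplier on $\Lambda_n$ with symbol $\asymp1$. The operators
$(1-r)M_\sigma^{(n)}+rM$, $0\le r\le1$, are invertible on $\cH$ by positivity
and on $X^p$ by hypothesis. Consider the set of $r$ for which the two inverses
agree on $\cH\cap X^p$. By the Neumann series it contains $0$ and is open. It
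is closed by the continuity of inversion. So it contains $r=1$.

Suppose that $M$ commutes with $U$, and put
$g_j=\ip{M^{-1}U^j\varphi}{\varphi}$. Then
\[
|g_j|\le C\|U^j\varphi\|_p\|\varphi\|_{p'}=C'\lambda^{j(1/p-1/2)} .
\]
Since $g_{-j}=\overline{g_j}$, it follows that
$|g_j|\le C'\lambda^{-\delta|j|}$. Thus $\widehat g$ converges in the annulus.

\emph{Step 3: omitted values.}
Let $Df=(\ip f{U^j\varphi})_j$ and $r>0$. The points $\lambda^j(t+i)$ lie in
$\Lambda_n$, so Step~2 applies both to $M=M^{(n)}_\nu$ and to $M'=M+rD^*D$.
Denote the two sequences by $g$ and $g'$. They are the entries of the
convolution matrices $G=DM^{-1}D^*$ and $G'=DM'^{-1}D^*$. The resolvent
identity gives $(I+rG)(I-rG')=I$. Therefore
\[
(1+r\,\widehat g\,)(1-r\,\widehat{g'}\,)=1
\]
throughout the annulus, and $\widehat g$ omits $-1/r$. As $r$ is arbitrary,
$g\in\cC_\delta$. Finally, let $n\to\infty$ and apply Lemma~\ref{lem:closed}.
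\end{proof}

\subsection{Real wavelets}

Let $\psi$ be real and of order $\alpha>1/2$. For $\Re s>0$ put
\[
\phi_s(t)=\int_0^\infty\xi^{s-1}\,\overline{\widehat\psi(\xi)}\,e^{it\xi}\,d\xi .
\]
This is holomorphic in $s$ and smooth in $t$, and $\phi_s'=i\phi_{s+1}$. For
real $s\ge1/2$, $\phi_s$ is a nonzero element of $H^2$. So it does not vanish
on an interval, and its values do not lie on a real line through the origin.
We write $\phi=\phi_{1/2}$.

\begin{lemma}\label{lem:det}
Assume the lifting property on $L^p$ for some $p\ne2$. If
$\phi(t_0)\overline{\phi(t_1)}$ is real, then
$\phi_s(t_0)\overline{\phi_s(t_1)}$ is real for all $s\ge1/2$.
\end{lemma}

\begin{proof}
The Mellin transform
\[
\widehat f(\pm\xi)=(2\pi)^{-1/2}\int c_\pm(\tau)\,\xi^{-1/2+i\tau}\,d\tau,
\qquad\xi>0,
\]
defines a unitary map $f\mapsto c$ from $L^2(\R)$ onto $L^2(\R;\C^2)$. For
$s=1/2+i\tau$ let $\ell_t(\tau)$ be the row vector
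$(\phi_s(t),\overline{\phi_{\bar s}(t)})$. Since $\psi$ is real,
\[
Wf(y(t+i))=(2\pi)^{-1/2}\int y^{-i\tau}\,\ell_t(\tau)c(\tau)\,d\tau .
\]
Let $\nu_t$ be the measure $dy/y$ on the ray $\{y(t+i):y>0\}$. It is
translation bounded and dilation invariant. For
$\nu=\eps\sigma+\nu_{t_0}+\nu_{t_1}$, the operator $T_\nu$ becomes
multiplication by the matrix $\eps+A(\tau)$, where
$A=\ell_{t_0}^*\ell_{t_0}+\ell_{t_1}^*\ell_{t_1}$. We have
$\det A(\tau)=|\Delta(1/2+i\tau)|^2$ with the holomorphic function
\[
\Delta(s)=\phi_s(t_0)\overline{\phi_{\bar s}(t_1)}
-\overline{\phi_{\bar s}(t_0)}\,\phi_s(t_1).
\]
The hypothesis says that $\Delta(1/2)=0$. It suffices to show that
$\Delta\equiv0$, so suppose otherwise.

Choose a unit vector $c^0$ with $A(0)c^0=0$. The functions $\phi$ and
$\overline\phi$ are linearly independent, so $\ell_t(0)c^0\ne0$ for some
rational $t$. Apply Proposition~\ref{prop:nec} with $\lambda=e$ and this $t$,
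and multiply the resulting sequence by $\eps$. We obtain
$g^\eps\in\cC_\delta$, where
\[
g^\eps_j=\frac1{2\pi}\int e^{ij\tau}m_\eps(\tau)\,d\tau,\qquad
m_\eps=\eps\,\ell_t(\eps+A)^{-1}\ell_t^* .
\]
Here $0\le m_\eps\le|\ell_t|^2\in L^1(\R)$. As $\eps\to0$ we have
$m_\eps\to0$ almost everywhere, because $A$ is invertible almost everywhere.
So $g^\eps\to0$ termwise, and Lemma~\ref{lem:closed} gives
$\widehat{g^\eps}(1)\to0$.

On the other hand, periodization shows that
\[
\widehat{g^\eps}(e^{-i\tau})=\sum_nm_\eps(\tau+2\pi n)\ge m_\eps(\tau)
\]
almost everywhere. The two outer terms are continuous, so
\[
\widehat{g^\eps}(1)\ge m_\eps(0)\ge|\ell_t(0)c^0|^2>0 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}(a)]
Assume the lifting property for some $p\ne2$.

(i) \emph{The function $\phi$ has no zero.} If $\phi(t_0)=0$, then by
Lemma~\ref{lem:det} the product $\phi_s(t_0)\overline{\phi_s(t)}$ is real for
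all $t$ and all $s\ge1/2$. This forces $\phi_s(t_0)=0$ for all $s\ge1/2$. By
uniqueness for the Mellin transform, $\psi=0$, which is excluded.

(ii) \emph{A correspondence between antipodal values.} Let $\Theta$ be a smooth
argument of $\phi$. By \eqref{eq:W}, $\phi(t)=O(|t|^{-\alpha-1/2})$. Hence
$\phi\in H^1$ and $\int\phi=0$. If the values of $\phi$ lay in a closed
half-plane through the origin, they would therefore lie on its boundary line.
So the range of $\Theta$ has length greater than $\pi$.

By Sard's theorem, $\Theta$ attains two regular values that differ by $\pi$.
Thus there is a diffeomorphism $\chi$ from an open interval $I$ onto another
interval such that
\[
\Theta(\chi(t))=\Theta(t)+\pi,\qquad\Theta'(t)\ne0\qquad(t\in I).
\]
By Lemma~\ref{lem:det},
\begin{equation}\label{eq:real}
\phi_s(\chi(t))\,\overline{\phi_s(t)}\in\R\qquad(t\in I,\ s\ge1/2).
\end{equation}

(iii) \emph{The ratio is constant.} Shrink $I$, and take $s\ge1/2$ close to
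$1/2$. As $\Theta'\neq0$, the numbers $\phi_s(t)$ and $\phi_s'(t)$ are
linearly independent over $\R$ for $t\in I$. By \eqref{eq:real},
$\phi_s\circ\chi=r_s\phi_s$ with a real function $r_s$. Differentiation gives
\[
\chi'\cdot(\phi_s'\circ\chi)=r_s'\,\phi_s+r_s\,\phi_s' .
\]
By \eqref{eq:real} for $s+1$, the left side is a real multiple of $\phi_s'$.
Hence $r_s'=0$. This yields
\[
\phi_s(\chi(t))\,\phi_s(t')=\phi_s(t)\,\phi_s(\chi(t'))\qquad(t,t'\in I),
\]
first for $s$ near $1/2$, and then for all $s$ by analytic continuation.

No $\phi_s$ vanishes on an interval. So for every $s\ge1/2$ there is a nonzero
real constant $r_s$ with $\phi_s\circ\chi=r_s\phi_s$ on $I$. It equals
$\int_I(\phi_s\circ\chi)\overline{\phi_s}\big/\int_I|\phi_s|^2$, so it is
continuous in $s$ and has constant sign.

(iv) \emph{Conclusion.} Differentiating once more gives
$\chi'=r_s/r_{s+1}>0$. Thus $\chi(t)=c_1t+c_0$ with $c_1>0$. The identity
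\[
\phi(c_1t+c_0)=r_{1/2}\,\phi(t),\qquad r_{1/2}<0,
\]
extends from $I$ to $\R$, because both sides belong to $H^2$. A fixed point of
$t\mapsto c_1t+c_0$ would be a zero of $\phi$. So $c_1=1$ and $c_0\ne0$.
Comparing $L^2$ norms gives $|r_{1/2}|=1$. Then $|\phi|$ is periodic, which is
impossible in $L^2$.
\end{proof}

\subsection{Analytic wavelets}

Let $\psi$ be analytic and of exact order $\alpha$. Put
$v(\xi)=\xi^{-\alpha}\overline{\widehat\psi(\xi)}$ for $\xi>0$. Then $v$
extends continuously to $[0,\infty)$, and $v(0)\ne0$. We first concentrate the
symbol near the real axis. In the limit, the Bergman type norm turns into a
weighted Hardy norm.

We use the unitary Mellin transform on $H^2$, given by the expansion of
$\widehat f$ in the powers $\xi^{s-1}$, $s=1/2+i\tau$. The corresponding
generalized eigenfunctions of the dilations are
\[
e_s(x)=(2\pi)^{-1/2}\,\Gamma(s)\,(-ix)^{-s}.
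\]
Let $B$ be the closed operator on $H^2$ with Mellin multiplier
$\Gamma(s+\alpha)/\Gamma(s)$. Its inverse $S$ is bounded. By the beta
integral,
\begin{equation}\label{eq:Sop}
\xi^\alpha\,\widehat{Sg}(\xi)
=\frac1{\Gamma(\alpha)}\int_0^\xi(\xi-t)^{\alpha-1}\,\widehat g(t)\,dt .
\end{equation}

\begin{lemma}\label{lem:hardy}
Assume the lifting property on $H^p$, and let $\delta=|1/p-1/2|>0$. Let $O$
and $1/O$ be bounded and holomorphic on $\C_+$, with $O(\lambda z)=O(z)$.
Define $\varphi_O\in H^2$ by
\[
\ip g{\varphi_O}=\ip{S(Og)}{\psi}\qquad(g\in H^2).
\]
Then $(\ip{U^j\varphi_O}{\varphi_O})_j\in\cC_\delta$.
\end{lemma}

\begin{proof}
For $\eta>0$ and $x\ne0$ put
\[
B_\eta f(x)=\frac{(-ix)^\alpha}{\sqrt{2\pi}\,v(0)}
\int_0^\infty\widehat f(\xi)\,\xi^\alpha v(\eta|x|\xi)\,e^{ix\xi}\,d\xi .
\]
Then $|B_\eta f(x)|=c_\eta|x|^{-1/2}|Wf(x+i\eta|x|)|$. Consequently,
\[
q_{\eps,\eta}(f):=\eps\|f\|^2+\|O^{-1}B_\eta f\|_{L^2(\R)}^2=\ip{T_\nu f}f ,
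\]
where $\nu$ is $\eps\sigma$ plus a measure on the two rays $y=\eta|x|$ with
density $c_\eta^2|O(x)|^{-2}\,dx/|x|$. This measure satisfies the hypotheses
of Proposition~\ref{prop:nec}.

The operator $B_\eta:H^2\to L^2(\R)$ commutes with all dilations. So it is
given by two Mellin multipliers, one for each half-line, and these are
determined by the values $B_\eta e_s(\pm1)$. As $\eta\to0$,
\begin{equation}\label{eq:osc}
\frac1{v(0)}\int_0^\infty\xi^{s+\alpha-1}v(\eta\xi)e^{\pm i\xi}\,d\xi
\longrightarrow\Gamma(s+\alpha)(\mp i)^{-s-\alpha},
\end{equation}
locally uniformly in $\tau$.

To see this, note that $r\mapsto v(e^r)$ has bounded derivatives of all orders
and a limit at $-\infty$. Hence $\xi^jv^{(j)}(\xi)\to0$ as $\xi\to0$, for
$j\ge1$. Split the integral smoothly at $\xi=1$, and integrate the outer part
by parts more than $\alpha+1/2$ times. Dominated convergence shows that the
limit exists and is independent of $v$. The choice $v(\xi)=e^{-\xi}$ evaluates
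it. Thus the multipliers of $B_\eta$ converge locally uniformly to those of
$B$, regarded as an operator into $L^2(\R)$.

We pass to the limit by the variational argument of Mosco \cite{Mo}. Let
$q_\eps(f)=\eps\|f\|^2+\|O^{-1}Bf\|^2$ on the domain of $B$. For
$\varphi\in H^2$ we claim that, as $\eta\to0$,
\begin{equation}\label{eq:mosco}
\begin{split}
\ip{T_\nu^{-1}\varphi}{\varphi}
&=\sup_f\big(2\Re\ip f\varphi-q_{\eps,\eta}(f)\big)\\
&\longrightarrow\sup_f\big(2\Re\ip f\varphi-q_\eps(f)\big).
\end{split}
\end{equation}
Functions with compactly supported Mellin transform form a core for $B$, and
for them $B_\eta f\to Bf$. This gives the lower bound for the limit inferior.

For the upper bound, the maximizers $f_\eta=T_\nu^{-1}\varphi$ satisfy
$q_{\eps,\eta}(f_\eta)\le\|\varphi\|^2/\eps$. Any sequence $\eta\to0$
therefore has a subsequence along which $f_\eta$ and $B_\eta f_\eta$ have weak
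limits $f$ and $g$. Comparing Mellin transforms on compact intervals shows
that $f$ lies in the domain of $B$ and that $Bf=g$. Weak lower semicontinuity
of the norms now proves \eqref{eq:mosco}.

Since $S$ is bounded, $q_0\le q_\eps\le(1+C\eps)q_0$. So as $\eps\to0$, the
last supremum in \eqref{eq:mosco} tends to the one for $q_0$. Substituting
$f=S(Og)$ with $g\in H^2$, we see that it equals $\|(SO)^*\varphi\|^2$, where
$O$ denotes multiplication on $H^2$.

Finally, $SO$ commutes with $U$, and $\varphi_O=(SO)^*\psi$. By polarization,
$\ip{T_\nu^{-1}U^j\psi}{\psi}$ tends to $\ip{U^j\varphi_O}{\varphi_O}$ in the
iterated limit. Apply Proposition~\ref{prop:nec} and Lemma~\ref{lem:closed}.
\end{proof}

The last step uses exponentials and Liouville's theorem, as in the theorem of
Gleason, Kahane and \.Zelazko \cite{KZ}.

\begin{proof}[Proof of Theorem~\ref{th:converse}(b)]
If (1) holds, $\psi$ is a multiple of a translate and dilate of the standard
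Cauchy wavelet. Its regular systems are then systems of standard Cauchy
wavelets, on sets at bounded hyperbolic distance from $\Lambda(a,b)$. So
Theorem~\ref{th:lift} gives (2) and (3). It remains to prove the last
assertion of the theorem.

(i) \emph{The test functions.} For $N>0$ and $\zeta\in\C$ let
\[
\lambda=e^{2\pi/N},\qquad O(z)=\exp\big(\zeta(-iz)^{-iN}\big).
\]
The function $(-iz)^{-iN}$ is bounded and invariant under $z\mapsto\lambda z$.
So $O$ is as in Lemma~\ref{lem:hardy}. We have
\[
(-iz)^{-\alpha}O(z)=\int_0^\infty\Omega(t)e^{izt}\,dt,\qquad
\Omega(t)=\sum_{n\ge0}\frac{\zeta^n}{n!}\,
\frac{t^{\alpha+inN-1}}{\Gamma(\alpha+inN)} .
\]
By Stirling's formula, $|\Omega(t)|\le Ct^{\alpha-1}$.

Formula \eqref{eq:Sop} says that $\xi^\alpha\widehat{Sg}$ is the Fourier
transform of $(-iz)^{-\alpha}g$. Hence
$\xi^\alpha\widehat{S(Og)}=\Omega*\widehat g$. Pairing with
$\overline{\widehat\psi}=\xi^\alpha v$ gives
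\[
J(\xi):=\overline{\widehat{\varphi_O}(\xi)}
=\int_0^\infty v(\xi+t)\,\Omega(t)\,dt .
\]
The function $J$ is bounded, continuous, and integrable on $[0,\infty)$. Put
\[
V(s)=\frac1{\Gamma(s)}\int_0^\infty v(t)\,t^{s-1}\,dt,\qquad\Re s>0 .
\]
Termwise integration yields
\begin{align*}
J(0)&=\sum_{n\ge0}\frac{\zeta^n}{n!}V(\alpha+inN)=:A_0(\zeta),\\
\int_0^\infty J&=\sum_{n\ge0}\frac{\zeta^n}{n!}V(\alpha+1+inN)=:A_1(\zeta).
\end{align*}
Both $A_0$ and $A_1$ are entire.

(ii) \emph{Behavior at the edge of the annulus.} Let
$g_j=\ip{U^j\varphi_O}{\varphi_O}$. As $j\to+\infty$,
\[
\lambda^{j/2}g_j=\int_0^\infty\overline{J(\xi)}\,J(\lambda^{-j}\xi)\,d\xi
\longrightarrow r:=A_0(\zeta)\overline{A_1(\zeta)} .
\]
So $\widehat g$ converges for $\lambda^{-1/2}<|\omega|<\lambda^{1/2}$. Abel
summation gives
\[
\eps\,\widehat g(\lambda^{1/2}e^{-\eps u})\longrightarrow r/u\qquad(\eps\to0),
\]
locally uniformly for $\Re u>0$.

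Suppose that $\Re r<0$ for some $N$ and $\zeta$. Then $r/u=-1$ at the point
$u=-r$ of the right half-plane. By Hurwitz's theorem, $\widehat g$ takes a
negative value at a point of modulus $\lambda^{\delta_0}$, with
$0<\delta_0<1/2$. By Lemma~\ref{lem:hardy}, the lifting property then fails
whenever $|1/p-1/2|>\delta_0$.

(iii) \emph{Rigidity.} In the remaining case,
$\Re(A_0\overline{A_1})\ge0$ on $\C$ for every $N$. Equivalently,
$|A_0-A_1|\le|A_0+A_1|$. By Liouville's theorem, $A_0$ and $A_1$ are linearly
dependent. Comparing Taylor coefficients gives
\[
V(s)V(s'+1)=V(s+1)V(s')
\]
for $s=\alpha+inN$ and $s'=\alpha+in'N$, with $n,n'\ge0$. As $N$ is arbitrary,
continuity extends this to all $s,s'\in\alpha+i[0,\infty)$. Analytic
continuation extends it to the right half-plane.

Since $V\not\equiv0$, there is a constant $\kappa$ with
$V(s)=\bar\kappa V(s+1)$. This identity says that $-\xi v'$ and
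$\bar\kappa\,\xi v$ have the same Mellin transform. Hence
$v(\xi)=v(0)e^{-\bar\kappa\xi}$, and the decay of $v$ gives $\Re\kappa>0$.
This is (1).
\end{proof}

\begin{remark}\label{rem:open}
Proposition~\ref{prop:nec} uses the lifting property only on the lattices
$\Lambda_n$ with $n$ large. So the failures in Theorem~\ref{th:converse} occur
on arbitrarily fine lattices.

Among wavelets satisfying \eqref{eq:W}, we have not decided the following
cases: real wavelets of order at most $1/2$; analytic wavelets without an
exact order, such as band-limited ones; and the exponents
$0<|1/p-1/2|\le\delta_0$ for analytic wavelets other than Cauchy's.
\end{remark}

\section{Besov Spaces and Bergman Spaces}\label{sec:appl}

We now make Theorem~\ref{th:lift} explicit. Throughout, $\psi$ is the Cauchy
wavelet of order $\alpha$.

\subsection{Wavelet frames and Besov spaces}

The first consequence is the wavelet counterpart of the main theorem on
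localized frames \cite{FoG}.

\begin{corollary}\label{cor:dual}
Let $\{\psi_z:z\in\Lambda\}$ be any frame for $H^2$, with canonical dual
$\{\widetilde\psi_z\}$. There are $\eps>0$ and $C$ such that
\[
|\ip{\widetilde\psi_w}{\psi_z}|\le Ce^{-(1/2+\eps)\,d(z,w)}
\qquad(w\in\Lambda,\ z\in\C_+).
\]
The frame operator is invertible on $H^p$ for $1\le p<\infty$, and
\[
f=\sum_{z\in\Lambda}\ip f{\widetilde\psi_z}\,\psi_z
\]
with unconditional convergence in $H^p$.
\end{corollary}

\begin{proof}
The upper frame bound makes the counting measure of $\Lambda$ translation
bounded. The lower frame bound is \eqref{eq:S} for $\mu=1$. Apply
Theorem~\ref{th:lift}, and note that $K(z,w)=\ip{\widetilde\psi_w}{\psi_z}$.
The expansion is the identity $f=M_1(M_1^{-1}f)$. It converges
unconditionally because the unit vectors form an unconditional basis of
$\dot f^0_{p,2}$.
\end{proof}

For lattices, condition \eqref{eq:S} is decided by a theorem of Seip
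\cite{Se1,Se2}. Let $r>0$, and consider the space of holomorphic functions in
$L^2(y^{2r-1}dx\,dy)$. The lattice $\Lambda(a,b)$ is a sampling set for this
space if and only if $b\log a<2\pi/r$. It is an interpolating set if and only
if $b\log a>2\pi/r$.

\begin{theorem}\label{th:besov}
Let $|s|<\alpha$, $1\le p<\infty$ and $1\le q\le\infty$. Let $\mu$ be any
symbol on $\Lambda(a,b)$ with $\mu(z)\asymp(\Im z)^{-2s}$. If
\[
b\log a<\frac{2\pi}{\alpha-s},
\]
then $M_\mu$ is an isomorphism from $\dot B^s_{p,q}$ onto $\dot B^{-s}_{p,q}$,
and from $\dot F^s_{p,q}$ onto $\dot F^{-s}_{p,q}$. The condition is necessary
already for $p=q=2$.
\end{theorem}

\begin{proof}
Extend $\mu$ by $y^{-2s}$ off the lattice. The resulting weight is admissible.
Write $F=y^{\alpha+1/2}\Phi$ with $\Phi$ holomorphic. Then \eqref{eq:S} is the
sampling inequality for $\Phi$ with $r=\alpha-s$. Apply Seip's theorem and
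Theorem~\ref{th:lift}, with $Y$ as in Example~\ref{ex:Y}(ii).
\end{proof}

\begin{remark}
An additional power weight cannot be inserted on both sides of
Theorem~\ref{th:lift}. Let $0<s<\alpha$ and
$2\pi/(\alpha+s)<b\log a<2\pi/\alpha$. Then $\Lambda(a,b)$ generates a frame
for $H^2$, but it is interpolating for $r=\alpha+s$. So some nonzero function
in that Bergman space vanishes on the lattice at all points but one.
Multiplying by a Blaschke factor, we make it vanish on the whole lattice. The
frame operator therefore has a nontrivial kernel on $\dot B^{-s}_{2,2}$. In
particular, no $\eps>0$ in Corollary~\ref{cor:dual} works for all frames.
\end{remark}

\textbf{Discussion of the literature.}
The Neumann series arguments in \cite{FG,GHH,BL,RVV} apply to much more
general wavelets, but they need the frame operator, or a mixed frame operator,
to be close to the identity. Corollary~\ref{cor:dual} and
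Theorem~\ref{th:besov} have no such hypothesis and reach the critical density.
Theorem~\ref{th:converse} explains why a smallness condition appears for other
wavelets. The examples in \cite{Tc,MC} are specially constructed systems,
whereas Theorem~\ref{th:converse}(a) produces a failure from every real
Schwartz wavelet by a bounded change of the weights.

\subsection{Bergman spaces}

For $\rho=\sigma$ the hypothesis \eqref{eq:S} is automatic, and we obtain an
estimate for Bergman kernels of merely measurable weights.

\begin{theorem}
Let $\alpha>0$, and let $\varpi$ be a measurable function on $\C_+$ with
$\varpi\asymp y^{2\alpha-1}$. Let $K_\varpi$ be the Bergman kernel for the
measure $\varpi\,dx\,dy$. There are $\eps>0$ and $C$, depending only on
$\alpha$ and on the bounds for $\varpi\,y^{1-2\alpha}$, such that
\[
|K_\varpi(z,w)|\le C\,
\frac{(\Im z\,\Im w)^{\eps-\alpha}}{|z-\bar w|^{1+2\eps}} .
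\]
The corresponding Bergman projection is bounded on
$L^p(y^{p\alpha-1}dx\,dy)$ for $1\le p<\infty$.
\end{theorem}

\begin{proof}
Let $\mu=\varpi\,y^{1-2\alpha}$. The map $\Phi\mapsto y^{\alpha+1/2}\Phi$
identifies the Bergman space isometrically with $(\cF,\|\cdot\|_\nu)$. Hence
$K(z,w)=(\Im z\,\Im w)^{\alpha+1/2}K_\varpi(z,w)$, and the estimate is
Theorem~\ref{th:kernel}. The same map identifies $L^p(y^{p\alpha-1}dx\,dy)$
with the space $Y^p$ of Example~\ref{ex:Y}(i). There the projection is
dominated by a multiple of $\cE_{1/2+\eps}$.
\end{proof}

The $L^p$ theory of weighted Bergman projections has mostly been developed for
radial weights or for moduli of holomorphic functions, see the survey
\cite{Ze}. The theorem above assumes neither symmetry nor regularity of the
weight.

\end{document}
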